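\documentclass[aps,prb,amsmath,amssymb,twocolumn,floatfix]{revtex4-1}

\newcommand{\Ec}{E_{\mathrm c}}
\newcommand{\Eb}{E_{\mathrm c}^{\infty}}
\newcommand{\tp}{\tau_{\mathrm P}}
\newcommand{\te}{\tau_{\mathrm e}}
\newcommand{\rg}{r_{\mathrm g}}
\newcommand{\Rg}{R_{\mathrm g}}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Electro-resistance of granular film coupled to ferroelectric of arbitrary shape and relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study sequential tunneling in a macroscopic granular film screened by a ferroelectric. For a periodic film of well separated grains we obtain the exact activation energy for any ratio of the polarization relaxation time to the electron hopping time, keeping all charge configurations and the full interaction matrix. We show that the electro-resistance survives until this ratio is exponentially large. We also find the largest electro-resistance that any shape of the ferroelectric can produce. If switching multiplies the susceptibility by $r$, the activation energy changes by at most the fraction $(\sqrt r-1)/(\sqrt r+1)$ of the metallic screening energy. This limit is attainable. Unlike the effect of a thick substrate, it does not decrease with growing permittivity.
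\end{abstract}

\maketitle

\section{Introduction}

An electron moving through a granular metal has to charge the grains that it visits.~\cite{Review} Part of its electric field lies outside the film, so the conductivity is sensitive to nearby dielectrics.~\cite{HuthSens} Ferroelectrics (FE) are of special interest here because their permittivity depends on temperature, field and history.

Udalov, Chtchelkatchev and Beloborodov proposed to read the state of a FE substrate in this way.~\cite{UCB} They inserted the image-charge correction to the charging energy $\Ec$ into the law $\sigma\propto e^{-\Ec/T}$ and estimated a conductivity ratio of up to about ten between two FE states. Two restrictions limit this result. 1)~The polarization time $\tp$ must be much shorter than the hopping time $\te$. The coupling was argued to vanish for $\tp\gg\te$, and the general case was left open. 2)~The exponent of the effect is inversely proportional to the FE permittivity when the latter is large. Huth \emph{et al.}, who observed a conductance anomaly in granular Pt covered by a FE, also pointed out this saturation.~\cite{Huth}

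Later work addressed parts of the first problem. A single grain coupled to a retarded dielectric was studied by mean field theory~\cite{Fedorov} and, at arbitrary $\tp/\te$, by Monte Carlo simulation.~\cite{SET} Ioselevich and Sivak developed the theory of polaronic cotunneling in granular metals.~\cite{IS} Their transport calculation uses on-site interaction and rates averaged over equilibrium polarization, so the relaxation time does not enter. The polaron barrier goes back to Marcus~\cite{Marcus} and is known in transistors with polarizable gates.~\cite{Hulea} Zusman showed that slow relaxation limits electron transfer between two sites.~\cite{Zusman} We know of no solution for an extended interacting film at arbitrary $\tp/\te$, and of no optimization of the effect over the FE shape.

Here we solve both problems for periodic films. We find: 1)~the exact activation energy for all $\tp/\te$, with error bounds independent of the film size; 2)~the sharp upper limit on the electro-resistance; and 3)~geometries which reach this limit and remove the saturation. The second result uses the spectral representation of Bergman and Milton.~\cite{Bergman,Milton} Shape-independent limits of a different form are known for tunable photonic devices.~\cite{Shim}

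Sections~\ref{sec:sys}--\ref{sec:model} define the model, and Secs.~\ref{sec:cond}--\ref{sec:geom} give the results. Applications and limitations are collected in Sec.~\ref{sec:disc}. The proofs are in the Appendices.

\section{Influence of ferroelectric dynamics and shape on conductivity}

\subsection{The system\label{sec:sys}}

Identical metallic grains of radius $a$ form a square lattice with period $\rg$. We take $N\times N$ grains with periodic boundary conditions. A gate electrode is located at a finite distance from the film.

The static permittivity outside the grains is $\epsilon(\mathbf r)+\chi(\mathbf r)$. Here $\epsilon$ contains every response that is fast enough to follow a tunneling electron, and $\chi\ge0$ is the slow response of the FE. The structure has the symmetry of the lattice and is otherwise arbitrary. Two FE states, for example two hysteresis branches at a given reading field, have the same $\epsilon$ and different susceptibilities $\chi_1$ and $\chi_2$. As in Ref.~\onlinecite{UCB}, the FE responds linearly to excess electrons and random offset charges are neglected.

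\subsection{Electrostatic energy\label{sec:energy}}

Let $n_i$ be the integer number of excess electrons on grain $i$. The energies at frozen and at relaxed polarization are
\begin{equation}
E^\infty(n)=\tfrac12\, n\cdot U^\infty n,\qquad E(n)=\tfrac12\, n\cdot Un ,
\end{equation}
where $U^\infty/e^2$ and $U/e^2$ are the inverse capacitance matrices for permittivities $\epsilon$ and $\epsilon+\chi$. We put $W=U^\infty-U$. The slow polarization lowers the energy of an electron on grain $i$ by $\varphi_i$. The total energy is
\begin{align}
H(n,\varphi)&=E^\infty(n)-n\cdot\varphi+\tfrac12\,\varphi\cdot W^{-1}\varphi\nonumber\\
&=E(n)+\tfrac12(\varphi-Wn)\cdot W^{-1}(\varphi-Wn).\label{H}
\end{align}
Subscripts $0$ and $1$ on a matrix denote its on-site and nearest-neighbor elements. The screened and unscreened charging energies are $\Ec=U_0/2$ and $\Eb=U^\infty_0/2$.

We impose three conditions on the infinite lattice.

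1) The interactions are absolutely summable, as they are in the presence of a gate, and the spectrum of $W$ is bounded away from zero.

2) Nearest neighbors interact most strongly: $U^\infty_{ij}\le U^\infty_1$ and $W_{ij}\le W_1$ for $i\ne j$. In particular, $W_1\ge0$.

3) The grains are well separated, in the sense that
\begin{equation}\label{sep}
E(n)\ge\tfrac14U_0|n|^2,\qquad E^\infty(n)\ge\tfrac14U_0^\infty|n|^2
\end{equation}
for all real $n$, where $|n|^2=\sum_in_i^2$. It is sufficient that $\rg\ge4a$ and that the permittivity is constant within $2a$ of each grain center and not smaller elsewhere, Appendix~\ref{app:el}.

\subsection{Transport model\label{sec:model}}

An electron tunnels between neighboring grains at fixed $\varphi$ with the orthodox rate
\begin{equation}\label{rate}
\Gamma=\frac1{e^2\Rg}\,\frac{\Delta H}{e^{\Delta H/T}-1},
\end{equation}
where $\Delta H$ is the change of $H$ and $\Rg$ is the junction resistance. The hopping time is the $RC$ time $\te=e^2\Rg/2\Eb$. Between hops the polarization obeys the Debye equation with thermal noise,
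\begin{gather}
\tp\dot\varphi=-(\varphi-Wn)+\zeta,\label{debye}\\
\langle\zeta_i(t)\zeta_j(t')\rangle=2T\tp W_{ij}\delta(t-t').\nonumber
\end{gather}
The equilibrium distribution is $\pi(n,\varphi)\propto e^{-H/T}$, with all integer $n$ allowed. The sheet conductivity $\sigma$ is the linear dc response of this state to a uniform field along $x$. Thus pair creation, recombination, interaction between carriers and the memory of the polarization are all included.

\subsection{Conductivity for arbitrary relaxation time\label{sec:cond}}

Let $\delta_i$ denote one electron on grain $i$. For neighboring grains we define $m=(\delta_i+\delta_j)/2$ and $d=\delta_j-\delta_i$. The polaron activation energy is
\begin{equation}\label{A}
A=E(m)+\tfrac14E^\infty(d)=\Ec+\frac\lambda4=\Eb-\frac{W_0+W_1}4 ,
\end{equation}
where $\lambda=W_0-W_1$ is the reorganization energy.~\cite{Marcus,IS} Our first result is
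\begin{equation}\label{main}
\sigma\Rg\asymp e^{-\Eb/T}+\frac{e^{-A/T}}{1+\tp/\te}.
\end{equation}
Its precise meaning is as follows. Define
\begin{equation}\label{Ea}
E_{\mathrm a}=\min\bigl\{\Eb,\;A+T\ln(1+\tp/\te)\bigr\}.
\end{equation}
For fixed interactions satisfying conditions 1)--3) and any $\gamma>0$, there are $T_0$ and $N_0$ such that
\begin{equation}\label{precise}
\bigl|T\ln(\sigma\Rg)+E_{\mathrm a}\bigr|<\gamma
\end{equation}
for all $T<T_0$, all $N>N_0$ and all $\tp/\te$. The limit $N\to\infty$ can therefore be taken first, and $\tp/\te$ may be exponentially large. We prove Eq.~(\ref{precise}) in Appendices~\ref{app:var}--\ref{app:up}.

The first term in Eq.~(\ref{main}) describes carriers without an image charge, and the second describes carriers moving together with their image. No collective process has a lower activation energy. This is true even for $\Ec\ll A$, when states with many screened charges lie below the barrier.

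For any fixed $\tp/\te$ the activation energy is $A$. It exceeds the value $\Ec$ of Ref.~\onlinecite{UCB} even for $\tp\ll\te$, because the polarization cannot move during the tunneling event itself.

\subsection{Largest electro-resistance\label{sec:max}}

The term $E^\infty(d)/4$ in Eq.~(\ref{A}) is the same in both FE states. At fixed $\tp/\te$ and low temperature we therefore have
\begin{equation}\label{ratio}
T\ln(\sigma_2/\sigma_1)\to\Delta A=E_1(m)-E_2(m),
\end{equation}
where $E_{1,2}$ is the relaxed energy for $\chi_{1,2}$. The FE acts on an electron shared equally by two grains.

Suppose that the FE has any shape inside a region $\Omega$, and that $\chi_1\le\chi_2\le r\chi_1$ at every point. The susceptibilities may be inhomogeneous and anisotropic. Let $E^{\mathrm M}(m)$ be the energy when $\Omega$ is filled with metal. Our second result, derived in Appendix~\ref{app:el}, is
\begin{equation}\label{bound}
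\Delta A\le\eta\,\bigl[E^\infty(m)-E^{\mathrm M}(m)\bigr],\qquad
\eta=\frac{\sqrt r-1}{\sqrt r+1}.
\end{equation}
If the position of the FE is unrestricted, $E^{\mathrm M}=0$. By Eq.~(\ref{Ea}), increasing a relaxation time common to both states cannot increase the difference of activation energies. Hence Eq.~(\ref{bound}) limits the electro-resistance for every such $\tp$.

The electrostatic inequality holds for any charge vector in place of $m$ and needs neither periodicity nor conditions 1)--3). It therefore also limits the change of $\Ec$ in the model of Ref.~\onlinecite{UCB}.

\subsection{Optimal geometry\label{sec:geom}}

The geometries below are described by the function
\begin{equation}\label{k}
k(t)=\frac1{1+t}-\frac1{1+rt}.
\end{equation}
Its maximum is $\eta$, reached at $t=1/\sqrt r$. We take $\epsilon$ to be uniform.

\subsubsection{Thick substrate}

Consider small grains at height $h$ above a FE half-space, with a distant gate. The image charge gives
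$W_{ij}=(e^2/\epsilon)[\chi/(2\epsilon+\chi)](\rho_{ij}^2+4h^2)^{-1/2}$, where $\rho_{ij}$ is the distance between grains. Then
\begin{equation}\label{flat}
\Delta A=k\!\left(\frac{\chi_1}{2\epsilon}\right)E_{\mathrm{im}},\qquad
E_{\mathrm{im}}=\frac{e^2(1+c)}{8\epsilon h},
\end{equation}
with $c=2h/(4h^2+\rg^2)^{1/2}$. Here $E_{\mathrm{im}}$ equals the square bracket in Eq.~(\ref{bound}). Thus a substrate satisfying the matching condition
\begin{equation}\label{match}
\sqrt{\chi_1\chi_2}=2\epsilon
\end{equation}
is optimal among all structures confined to this half-space. For $\chi_1\gg\epsilon$ the unmatched substrate falls short of the optimal exponent by the factor $\chi_2/[2\epsilon(1+\sqrt r)^2]$, because both states screen almost like a metal.

\subsubsection{Embedded grains}

If the FE fills all space between the conductors, then $U=U^\infty/(1+\chi/\epsilon)$ exactly. Alternatively, let the grain centers lie in the surface of a FE half-space, with gates placed symmetrically on both sides. Without the FE the potential is even in the normal coordinate, so no flux crosses the surface. The same potential then solves the problem with the FE, and $U=U^\infty/(1+\chi/2\epsilon)$.

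Choosing $\sqrt{\chi_1\chi_2}=\epsilon$ in the first case, or Eq.~(\ref{match}) in the second, we obtain
\begin{equation}\label{best}
\Delta A=\eta E^\infty(m)\approx\eta\,\frac{e^2}{4\epsilon}\left(\frac1a+\frac1\rg\right).
\end{equation}
The first equality is exact and is the maximum over all FE shapes. The last expression is for $a\ll\rg$.

\subsubsection{Ferroelectrics with high permittivity}

A material with $\chi\gg\epsilon$ can be matched by dilution, which is also used in tunable dielectrics.~\cite{Sherman} Let the FE form the coating of a Hashin--Shtrikman assemblage of coated spheres, with volume fraction $p$. On scales large compared with the spheres its susceptibility is~\cite{HS,Milton}
\begin{equation}
\chi_{\mathrm{eff}}=p\chi\,\frac{3\epsilon+2\chi}{3\epsilon+(3-p)\chi}.
\end{equation}
Take $p=3\epsilon/\sqrt{\chi_1\chi_2}$ and let $\chi_1/\epsilon\to\infty$ at fixed $r$. The two effective susceptibilities tend to $2\epsilon/\sqrt r$ and $2\epsilon\sqrt r$. They keep the contrast $r$ and satisfy Eq.~(\ref{match}). The optimum is therefore reached in the very limit in which the effect of a solid substrate vanishes.

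A simpler choice is a thin FE layer at depth $h$, with thickness
\begin{equation}\label{L}
L=4\epsilon h/\sqrt{\chi_1\chi_2}.
\end{equation}
For small grains, a distant gate and $\chi_1\gg\epsilon$ we show in Appendix~\ref{app:el} that
\begin{equation}\label{thin}
\Delta A\ge0.77\,(1-c+c^2)\,\eta E_{\mathrm{im}} .
\end{equation}
This is more than $57\%$ of the half-space optimum for every $\rg/h$.

\section{Discussion\label{sec:disc}}

\subsection{Memory cell}

Table~\ref{tab} compares three geometries with the same grains and the same contrast. Matching and embedding increase the exponent by a factor of about twenty. The entries are estimates of the exponential factor only, since Eq.~(\ref{precise}) does not fix the prefactor.

\begin{table}[h]
\caption{Point-charge estimates from Eqs.~(\ref{flat}) and (\ref{best}) for $a=1$~nm, $\rg=4$~nm, $\epsilon=1.3$ and $T=300$~K. In the first two rows $h=2$~nm.\label{tab}}
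\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{$\Delta A$ (K)} & \multicolumn{2}{c}{$e^{\Delta A/T}$}\\
 & $r=4$ & $r=10$ & $r=4$ & $r=10$\\
\hline
Substrate, $\chi_1=30$ & 80 & 98 & 1.3 & 1.4\\
Matched substrate & 460 & 710 & 4.6 & 11\\
Matched, embedded & 1340 & 2090 & 87 & $10^3$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Sensors}

For $r\to1$ we have $\eta\approx\frac14\ln r$. If a field or a temperature change rescales $\chi$, the response obeys $|\partial A/\partial\ln\chi|\le E^\infty(m)/4$. Matched embedded grains give equality.

\subsection{Timescales}

According to Eq.~(\ref{main}), the film decouples from the FE only when
\begin{equation}
\tp/\te\gtrsim\exp\bigl[(W_0+W_1)/4T\bigr].
\end{equation}
Between $\tp\sim\te$ and this value, a slow FE reduces the conductivity but leaves the exponent in Eq.~(\ref{ratio}) intact, provided both states are in this range. For state 2 the threshold is at least $e^{\Delta A/T}$. A large electro-resistance therefore implies a wide range of admissible relaxation times.

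In the same range $\sigma\propto1/\tp$ to exponential accuracy. Two states with very different relaxation times thus give an additional electro-resistance even if $\chi_1=\chi_2$. For a thick substrate with $\chi\gg\epsilon$ its exponent can reach $E_{\mathrm{im}}/T$, without the factor $\eta$.

\subsection{Validity of the model}

Equation~(\ref{precise}) is unchanged if the junction resistances, or the relaxation rates of different modes of $\varphi$, vary within fixed factors. Such changes multiply the functional (\ref{D}) by a bounded factor.

We have not treated random offset charges, films that violate Eq.~(\ref{sep}), or cotunneling. Low temperature means that the charging energies are large compared with $T$ at given $\chi$, with $\Rg$ large enough for sequential tunneling to dominate. The polarization is classical. Finally, continuum electrostatics requires the FE layers and walls to be thicker than an atomic spacing. Equation~(\ref{L}) gives about 1~nm for $\epsilon=4$, $h=4$~nm, $\chi_1=30$ and $r=4$, so much larger susceptibilities are hard to match in practice.

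\section{Conclusion}

We obtained the activation energy of a periodic granular film coupled to a FE with any relaxation time. The film conducts through bare carriers and polarons, and the polaron channel keeps the electro-resistance alive far beyond $\tp\sim\te$. We found the largest change of activation energy allowed by a given susceptibility contrast and showed that matched geometries reach it. The saturation at high permittivity is a property of the thick solid substrate and can be removed by changing its shape.

\appendix

\section{Variational formula and equilibrium fluctuations\label{app:var}}

In Appendices~\ref{app:var}--\ref{app:up}, $\gamma$ is a small fixed energy. Constants $C$ may depend on $\gamma$ and on the interactions, but not on $T$, $N$, $\tp$ or $\te$. Periodic boundary conditions preserve the spectral bounds of Sec.~\ref{sec:energy}. They change the energy of a bounded local configuration by $o(1)$ as $N\to\infty$, which we absorb in $\gamma$.

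\subsection{Conductivity}

Label a hop $n\to n'$ by $b$, and let $x_b=0,\pm1$ be its displacement along $x$ in lattice units. The equilibrium flux $w_b=\pi(n,\varphi)\Gamma$ is the same for the reverse hop. Let $\pi_{\min}$ be the smaller of $\pi(n,\varphi)$ and $\pi(n',\varphi)$. Since $1\le y/(1-e^{-y})\le1+y$ for $y\ge0$,
\begin{equation}\label{w}
T\pi_{\min}\le e^2\Rg w_b\le(T+|\Delta H|)\,\pi_{\min}.
\end{equation}

Let the applied field do work $\mathcal F x_b$ in a hop, and write the stationary distribution as $\pi(1-\mathcal Ff/T)$. To first order the net flux of the hop is $(\mathcal F/T)w_b(x_b+\Delta_bf)$, where $\Delta_bf=f(n',\varphi)-f(n,\varphi)$. The flux in $\varphi$ space is $(\mathcal F/\tp)\pi W\nabla f$, with $\nabla=\partial/\partial\varphi$. Stationarity is the Euler equation of
\begin{equation}\label{D}
\DD[f]=\sum_b\int\! d\varphi\,w_b(x_b+\Delta_bf)^2+\frac T\tp\langle\nabla f\cdot W\nabla f\rangle .
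\end{equation}
The sum runs over all hops between all configurations, counting a hop and its reverse once. At the minimum $\DD=\sum_b\int d\varphi\,w_b(x_b+\Delta_bf)x_b$, which is proportional to the current. This gives the standard formula~\cite{Spohn}
\begin{equation}\label{var}
\sigma=\frac{e^2}{TN^2}\min_f\DD[f].
\end{equation}

\subsection{Fluctuations}

We use Gaussian domination, familiar from lattice Coulomb systems.~\cite{FP} Write $z=(n,\varphi)$. For a linear function $\Lambda(z)$,
\begin{equation}\label{dom}
\langle e^{\Lambda/T}\rangle\le\exp\Bigl[\max_{z\ \mathrm{real}}(\Lambda-H)/T\Bigr].
\end{equation}
Indeed, completing the square and integrating over $\varphi$ leaves the sum $\sum_ne^{-E(n-n_0)/T}$ with a real shift $n_0$. By Poisson summation this sum is largest at $n_0=0$.

Equations~(\ref{H}) and (\ref{sep}) give $H\ge|z|^2/C$. Therefore both $\psi=Un$ and $\psi=U^\infty n-\varphi$ satisfy, for any vector $t$,
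\begin{equation}\label{sub}
\langle e^{t\cdot\psi}\rangle\le e^{CT|t|^2}.
\end{equation}

For a set $S$ of grains, let $H_S$ be the minimum of $H$ over all \emph{real} values of $n$ and $\varphi$ outside $S$. It is a quadratic form in the $2|S|$ remaining variables and does not decrease when $S$ is enlarged. Writing $e^{\alpha H_S/T}$ as a Gaussian average of linear exponentials and using Eq.~(\ref{dom}), we find $\langle e^{\alpha H_S/T}\rangle\le(1-\alpha)^{-|S|}$ for $0<\alpha<1$. Hence
\begin{equation}\label{tail}
\mathrm{Prob}(H_S\ge\mathcal E)\le(1-\alpha)^{-|S|}e^{-\alpha\mathcal E/T}
\end{equation}
for every $N$.

\section{Lower bound on conductivity\label{app:low}}

Every hop can be written uniquely as $n+\delta_i\to n+\delta_j$. We regard it as the motion of one extra electron in the background $n$. Different backgrounds contribute different terms to the sum in Eq.~(\ref{D}).

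\subsection{Percolation of good bonds}

Let $\psi$ obey Eq.~(\ref{sub}). Call a site good if $|\psi_i|\le\gamma$, and a bond good if both its ends are good. We claim that at low $T$, with probability at least $1/2$, every function $g$ on the lattice satisfies
\begin{equation}\label{perc}
\sum_{\mathrm{good}\ b=(i,j)}(x_b+g_j-g_i)^2\ge N^2/8 .
\end{equation}
The argument is of the type used for random resistor networks.~\cite{GK}

Remove one row of vertical bonds, so that the torus becomes a cylinder. A self-avoiding dual path from its bottom to its top crosses $l\ge N$ bonds. If more than half are bad, at least $l/8$ of their endpoints are bad. There are at most $N4^l$ paths, and at most $9^l$ choices of bad endpoints and signs of $\psi$. By Eq.~(\ref{sub}) each choice has probability at most $e^{-l\gamma^2/32CT}$. The sum over $l\ge N$ is below $1/2$ at low $T$, uniformly in $N$.

Otherwise every such path crosses at least $N/2$ good bonds. Assign to each face the least number of good bonds that must be crossed to reach it from the bottom, truncated at $N/2$. Regard this as a stream function. Its flow $J_b$ has no divergence, vanishes on bad bonds, obeys $|J_b|\le1$, and carries $N/2$ around the cylinder. Thus $\sum J_b(x_b+g_j-g_i)=N^2/2$ and $\sum J_b^2\le2N^2$. The Cauchy--Schwarz inequality gives Eq.~(\ref{perc}).

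\subsection{Bare carriers}

Take $\psi=U^\infty n-\varphi$, so that $H(n+\delta_i,\varphi)=H(n,\varphi)+\Eb+\psi_i$. On good bonds $\pi_{\min}\ge\pi(n,\varphi)e^{-(\Eb+\gamma)/T}$. We apply Eq.~(\ref{perc}) to $g_i=f(n+\delta_i,\varphi)$ and average over $(n,\varphi)$. Equations~(\ref{w}) and (\ref{var}) give
\begin{equation}\label{low1}
\sigma\Rg\ge\tfrac1{16}\,e^{-(\Eb+\gamma)/T}.
\end{equation}

\subsection{Polarons}

Now take $\psi=Un$. Let $\pi(n)$ be the probability of $n$, and let $F(n)=\langle f\rangle_n$ be the average over $\varphi$ at fixed $n$. Consider a good hop from $\nu=n+\delta_i$ to $\nu'=\nu+d$. Write $\varphi=W\nu+sWd+\xi$ with $d\cdot\xi=0$. Apart from a common term $\frac12\xi\cdot W^{-1}\xi$, the two energies are
\begin{equation}
E(\nu)+\lambda s^2,\qquad E(\nu')+\lambda(1-s)^2,
\end{equation}
and $E(\nu),E(\nu')\le E(n)+\Ec+\gamma$.

Let $g(s)$ and $\tilde g(s)$ be the averages of $f(\nu,\varphi)$ and $f(\nu',\varphi)$ over $\xi$. At fixed $\nu$ the density of $s$ is $P(s)=(\lambda/\pi T)^{1/2}e^{-\lambda s^2/T}$. For $0\le s\le1$ the Cauchy--Schwarz inequality gives $[g(s)-g(0)]^2\le\langle g'^2\rangle_\nu/P(s)$. Also $|g(0)-F(\nu)|\le C\langle|g'|\rangle_\nu$, because the Gaussian tail beyond $|s|$ is at most $CP(s)$. Therefore
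\begin{equation}\label{oned}
[g(s)-F(\nu)]^2\le Ce^{\lambda s^2/T}\langle(d\cdot W\nabla f)^2\rangle_\nu .
\end{equation}
The same holds for $\tilde g$ and $\nu'$, with $1-s$ in the exponent.

Split $x_b+F(\nu')-F(\nu)$ into the three terms $x_b+\tilde g-g$, $g-F(\nu)$ and $F(\nu')-\tilde g$. Square, and average over a fixed interval around $s=1/2$ on which $\lambda s^2$ and $\lambda(1-s)^2$ are below $\lambda/4+\gamma$. By Eq.~(\ref{w}) and Jensen's inequality, the first term is controlled by the contribution $\DD_b$ of this hop to $\DD$. The other two are controlled by Eq.~(\ref{oned}). We obtain
\begin{multline}
\pi(n)\,e^{-(A+2\gamma)/T}\,[x_b+F(\nu')-F(\nu)]^2\\
\le\frac CT\Bigl[\te\DD_b+\sum_{\mu=\nu,\nu'}\pi(\mu)\langle(d\cdot W\nabla f)^2\rangle_\mu\Bigr].
\end{multline}
Now sum over backgrounds and good bonds. Each $\mu$ appears at most twice per bond, and the sum of $(d\cdot W\nabla f)^2$ over bonds is at most $C\,\nabla f\cdot W\nabla f$. The right side is thus at most $C(\te+\tp)\DD/T^2$. Applying Eq.~(\ref{perc}) to the left side, we find
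\begin{equation}\label{low2}
\sigma\Rg\ge\frac TC\,\frac{e^{-(A+2\gamma)/T}}{1+\tp/\te}.
\end{equation}

\section{Upper bound on conductivity\label{app:up}}

Distances here are measured in the maximum norm, in lattice units. A site is $\ell$-deep in $S$ if all sites within distance $\ell$ belong to $S$. Put $\kappa=\sum_{|j|>\ell}(|U_{0j}|+|U^\infty_{0j}|)$ and $\theta=(2\kappa/U_0)^2$. We fix $\ell\ge1$ so that $\theta\Eb+\kappa<\gamma/2$.

Let the supports of $\nu$ and of a real vector $\mu$ be more than $\ell$ apart. Their interaction through $U$ or $U^\infty$ is at least $-\kappa|\nu||\mu|$, while $H(\mu,\varphi)\ge E(\mu)\ge U_0|\mu|^2/4$. The sum of these two bounds is at least $-\theta E(\nu)$. Therefore
\begin{align}
H(\nu+\mu,\varphi)&\ge(1-\theta)E(\nu),\label{far1}\\
H(\nu+\mu,\varphi)&\ge(1-\theta)E^\infty(\nu)-\nu\cdot\varphi .\label{far2}
\end{align}

\subsection{Two charge states at the same polarization}

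Let $\nu\ne\nu'$ be integer configurations on $S$ with equal total charge, differing only on $\ell$-deep sites. We claim that
\begin{equation}\label{two}
\max\{H_S(\nu,\varphi),H_S(\nu',\varphi)\}\ge A-\gamma ,
\end{equation}
unless one of them is zero and the other is a dipole $\delta_j-\delta_i$ of length at most $\ell$.

Put $u=\nu+\nu'$ and $v=\nu'-\nu$. The mean of the two energies is $H_S(u/2,\varphi)+H_S(v,0)/4$. By Eq.~(\ref{far2}) the second term is at least $(1-\theta)E^\infty(v)/4$. The first is at least $U_0|u|^2/16$. If $u$ is supported on $\ell$-deep sites, it is also at least $(1-\theta)E(u)/4$ by Eq.~(\ref{far1}). So the mean is at least $(1-\theta)Y/4$, where $Y$ is $E^\infty(v)$ plus $U_0|u|^2/4$ or $E(u)$, respectively. It suffices to show that $Y\ge4A-\kappa$, where
\begin{equation}
4A=U_0+U_1+U^\infty_0-U^\infty_1=U_0+U_0^\infty-W_1 .
\end{equation}
The entries of $u$ and $v$ have the same parity, and $|v|^2$ is even because $v$ is neutral. There are four cases.

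(a) $v=\delta_j-\delta_i$ and $u=\pm(\delta_i+\delta_j)$. Then $Y=U_0+U_0^\infty-W_{ij}\ge4A$.

(b) $v=\delta_j-\delta_i$ and $u=\pm v$. One state is zero and the other is a dipole. If its length exceeds $\ell$, then $Y\ge U_0+U_0^\infty-\kappa\ge4A-\kappa$.

(c) $v=\delta_j-\delta_i$ and $u$ is anything else. By parity $|u|^2\ge6$, so $Y\ge\frac32U_0+U_0^\infty-U_1^\infty$. Equation~(\ref{sep}) with $n=d$ gives $U_1\le U_0/2$, hence $Y\ge4A$.

(d) $|v|^2\ge4$. The vector $v$ has four odd entries if $|v|^2=4$, and at least two if $|v|^2=6$. Thus $|u|^2+|v|^2\ge8$ in all cases. Equation~(\ref{sep}) gives $4Y\ge U_0(|u|^2+|v|^2)+W_0|v|^2$, so $Y\ge U_0+U_0^\infty\ge4A$.

\subsection{Charges far from polarized sites}

If $H_S<\Eb$, then $\sum_{i\in S}n_i^2\le M$, where $M$ is a fixed integer exceeding $4\Eb/U_0$. Call a site polarized if $|\varphi_i|>\gamma/2M$. Since $H\ge|z|^2/C$, such a set $S$ contains at most a fixed number $M'$ of polarized sites.

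We claim that if $H_S<\Eb-\gamma$, every charged $M\ell$-deep site is within distance $M\ell$ of a polarized site. To see this, let $\nu$ be the group of charges connected to it by steps of length at most $\ell$. This group lies within $(M-1)\ell$ of the site. It is more than $\ell$ away from other charges and from the exterior of $S$. Every nonzero integer vector has $E^\infty(\nu)\ge\Eb$, by Eq.~(\ref{sep}) when $|\nu|^2\ge2$. If the group had no polarized site, Eq.~(\ref{far2}) would give $H_S\ge(1-\theta)\Eb-\gamma/2\ge\Eb-\gamma$, a contradiction.

\subsection{Trial function for a fast ferroelectric}

Let $X(n)$ be the sum of $x_j-x_i$ over all pairs within distance $\ell$ that have $n_i=-1$ and $n_j=1$. Take $f=-X(n)$, so that the last term of Eq.~(\ref{D}) vanishes.

Surround a bond by a fixed box $B$ in which its ends are $\ell$-deep. If $H_B<A-\gamma$ both before and after a hop, then by Eq.~(\ref{two}) the hop creates or destroys a dipole in an otherwise empty box. For this hop $x_b+\Delta_bf=0$. For every other hop $|x_b+\Delta_bf|\le C$, and one of the two states has $H_B\ge A-\gamma$.

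We bound $\pi_{\min}$ in Eq.~(\ref{w}) by the weight of that state and use Eq.~(\ref{tail}) with $\alpha$ close to one. All moments of $\Delta H$ are bounded by Eq.~(\ref{sub}), so H\"older's inequality removes this factor at an arbitrarily small cost in the exponent. Summing over the $2N^2$ bonds gives, for any $\tp$,
\begin{equation}\label{up1}
\sigma\Rg\le(C/T)\,e^{-(A-2\gamma)/T}.
\end{equation}

\subsection{Trial function for a slow ferroelectric}

Consider the set of sites within distance $(M+1)\ell$ of a polarized site, and call its connected components islands. The core of an island consists of its sites within $M\ell$ of a polarized site. Core sites are $\ell$-deep in the island. An island is small if it has at most $M'$ polarized sites; its diameter is then bounded by a constant. Islands depend only on $\varphi$, so hops do not change them.

For a configuration $\nu$ on a small island $G$, define $p(\nu)=\sum_ix_i\nu_i-X(\nu)$, measuring $x_i$ from the leftmost column of $G$. Call $\nu$ low if it is supported in the core and $H_G(\nu,\varphi)<A-\gamma$. By Eq.~(\ref{two}), all low configurations with the same total charge $Q$ have the same $p$, since $p=0$ both for zero and for a short dipole. Denote this value by $p_G(Q)$, and put $p_G(Q)=0$ if there is no low configuration. We define
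\begin{equation}\label{trial}
f_0(n,\varphi)=-X(n)-\sum_{\mathrm{small}\ G}\bigl[p(n_G)-p_G(Q_G)\bigr],
\end{equation}
where $n_G$ is the restriction of $n$ to $G$ and $Q_G$ is its charge.

A hop from or to site $i$, or a change of $\varphi_i$, affects only islands that come within distance $(M+1)\ell+1$ of $i$. Take a box $B$ centered at $i$, with a sufficiently large fixed size. If $H_B<\Eb$, it has at most $M'$ polarized sites. All these islands are then small and $M\ell$-deep in $B$. The function $f_0$ has three properties.

(i) If $H_B<\Eb-\gamma$ before and after a hop, then $x_b+\Delta_bf_0=0$. Each end of the bond is charged in one of the two states, so both ends lie in the core of one small island $G$. The charge $Q_G$ is conserved, $\sum_Gx_in_i$ changes by $x_b$, and the changes of $X(n)$ and $X(n_G)$ cancel.

(ii) If $H_B<A-\gamma$ before and after a change of $\varphi_i$, then $f_0$ does not change. Since $A\le\Eb$, the charges of each affected island lie in its core. Also $H_G\le H_B$. Hence $n_G$ is low, and the bracket in Eq.~(\ref{trial}) vanishes both before and after the change.

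(iii) In all cases a hop or a change of $\varphi_i$ changes $f_0$ by at most $C(1+|n_B|)$. This follows from the bounded size of small islands.

We smooth $f_0$ by adding to every $\varphi_j$ an independent random shift with a smooth density on $(-\rho,\rho)$, and averaging. Call the result $f$. Since $W^{-1}$ is bounded, we can fix $\rho$ so that the shifts change $H_B$ by less than $\gamma$ whenever $H_B<\Eb$. By (i), $x_b+\Delta_bf=0$ if both states have $H_B<\Eb-2\gamma$. By (ii), $\partial f/\partial\varphi_i=0$ if $H_B<A-2\gamma$. By (iii), both quantities are always bounded by $C(1+|n_B|)$.

We now use $\nabla f\cdot W\nabla f\le C|\nabla f|^2$, Eq.~(\ref{tail}) and H\"older's inequality as before. The result is
\begin{equation}\label{up2}
\sigma\Rg\le\frac CT\,e^{3\gamma/T}\Bigl[e^{-\Eb/T}+\frac\te\tp\,e^{-A/T}\Bigr].
\end{equation}

Use Eq.~(\ref{up1}) for $\tp\le\te$ and Eq.~(\ref{up2}) for $\tp>\te$. Together with Eqs.~(\ref{low1}) and (\ref{low2}) they prove Eq.~(\ref{precise}), since $\gamma$ is arbitrary.

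\section{Coulomb energy\label{app:el}}

\subsection{Arbitrary shape}

The energy of a charge vector $m$ is
\begin{equation}\label{dir}
E(m)=\max_\Phi\Bigl[e\sum_im_i\Phi_i-\int\!\frac{d^3r}{8\pi}\,\nabla\Phi\cdot(\epsilon+\chi)\nabla\Phi\Bigr].
\end{equation}
Here $\nabla$ is the spatial gradient, and $\Phi$ is constant on each grain and zero on the gate. The energy decreases when $\chi$ increases, so it suffices to prove Eq.~(\ref{bound}) for $\chi_2=r\chi_1$.

Introduce the scalar product $(\Phi,\Psi)=\int d^3r\,\epsilon\nabla\Phi\cdot\nabla\Psi/4\pi$. Define $\Phi_0$ and an operator $K\ge0$ by
\begin{equation*}
(\Phi_0,\Phi)=e\sum_im_i\Phi_i,\quad
(\Phi,K\Psi)=\int\!\frac{d^3r}{4\pi}\nabla\Phi\cdot\chi_1\nabla\Psi .
\end{equation*}
For $\chi=s\chi_1$ the spectral theorem gives~\cite{Bergman}
\begin{equation}
E(m)=\tfrac12\bigl(\Phi_0,(1+sK)^{-1}\Phi_0\bigr)=\int_{t\ge0}\frac{d\mu(t)}{1+st},
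\end{equation}
where $\mu$ is a positive measure of total weight $E^\infty(m)$. Its weight at $t=0$ is the maximum in Eq.~(\ref{dir}) restricted to the kernel of $K$. This kernel contains all potentials with $\nabla\Phi=0$ in $\Omega$, so the weight is at least $E^{\mathrm M}(m)$. Since $k(0)=0$ and $k\le\eta$,
\begin{equation}
\Delta A=\int k(t)\,d\mu(t)\le\eta\bigl[E^\infty(m)-E^{\mathrm M}(m)\bigr].
\end{equation}

Equation~(\ref{dir}) also gives the sufficient condition for Eq.~(\ref{sep}). Let the permittivity equal $\epsilon$ in disjoint shells of outer radius $2a$ around the grains and be at least $\epsilon$ elsewhere. Restricting $\Phi$ to vanish outside the shells gives $E(n)\ge e^2|n|^2/4\epsilon a$. Comparison with an isolated sphere gives $U_0\le e^2/\epsilon a$. These two inequalities imply Eq.~(\ref{sep}) for $U$, and the same argument applies to $U^\infty$.

\subsection{Thin layer}

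The image coefficient of a slab at wave number $q$ is $\beta(1-e^{-2qL})/(1-\beta^2e^{-2qL})$, with $\beta=\chi/(2\epsilon+\chi)$. For $\chi/\epsilon\to\infty$ at fixed $\chi L$ it takes the thin-film form~\cite{Keldysh} $t/(1+t)$, where $t=q\chi L/2\epsilon$. With Eq.~(\ref{L}), $y=2qh$ and $b=\rg/2h$ we find
\begin{equation}
\Delta A=\frac{e^2}{8\epsilon h}\int_0^\infty\! dy\,[1+J_0(by)]\,e^{-y}\,k(y/\sqrt r),
\end{equation}
where $J_0$ is the Bessel function. Putting $\omega=\sqrt r+1/\sqrt r\ge2$, we have
\begin{equation}
\frac{k(y/\sqrt r)}\eta=\frac{2+\omega}{y+1/y+\omega}\ge\frac{4y}{(1+y)^2}.
\end{equation}
Since $1+J_0\ge0$, it follows that $\Delta A\ge\eta(e^2/8\epsilon h)[I(0)+I(b)]$, where
\begin{equation*}
I(b)=\int_0^\infty\!\frac{4yJ_0(by)e^{-y}\,dy}{(1+y)^2}
=\int_0^\infty\!\frac{4s(1+s)e^{-s}\,ds}{[(1+s)^2+b^2]^{3/2}} .
\end{equation*}
To obtain the second form, insert $y/(1+y)^2=\int_0^\infty ds\,(1-s)e^{-s(1+y)}$, integrate over $y$, and then integrate by parts in $s$. This form shows that $I(b)\ge c^3I(0)$, with $c=(1+b^2)^{-1/2}$. Finally, $I(0)=4(2g_0-1)>0.77$, where $g_0=\int_0^\infty e^{-s}ds/(1+s)=0.5963\ldots$ is the Gompertz constant. Dividing by $\eta E_{\mathrm{im}}$ gives Eq.~(\ref{thin}).

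\end{document}
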